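\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem,xcolor,hyperref}
\usepackage[margin=1.125in]{geometry}

\newcommand{\RC}{\operatorname{RC}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\tr}{\widetilde{r}}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
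\numberwithin{equation}{section}

\begin{document}
\title[An explicit rigged configuration model]{An explicit rigged configuration model for $B(\infty)$ for arbitrary Borcherds--Cartan matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every generalized Kac--Moody algebra, which rigged configurations belong to the model $\RC(\infty)$ of the crystal $B(\infty)$.
The answer is given in terms of the cocharges of subconfigurations and does not involve the crystal operators.
In finite type, it says that the total cocharge is zero and no subconfiguration has negative cocharge.
We also remove the symmetrizability hypothesis from the theorem of Salisbury and Scrimshaw that $\RC(\infty) \cong B(\infty)$, with the $\ast$-involution exchanging riggings and coriggings.
As applications, we describe highest weight crystals in all symmetrizable types and unrestricted rigged configurations in types $ADE$.
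\end{abstract}

\maketitle

\section{Introduction}

Generalized Kac--Moody algebras, which go back to Borcherds~\cite{B88}, differ from Kac--Moody algebras in allowing imaginary simple roots. When the Borcherds--Cartan matrix is symmetrizable, their crystals $B(\infty)$ and $B(\lambda)$ were constructed in~\cite{JKK05} and studied abstractly in~\cite{JKKS07}. Joseph and Lamprou~\cite{JL09} constructed these crystals combinatorially without assuming symmetrizability, and Lamprou~\cite{L12} did the same for the $\ast$-involution.

Rigged configurations come from the Bethe ansatz, and Schilling~\cite{S06} gave them a crystal structure in types $ADE$. Salisbury and Scrimshaw used these operators to build a model $\RC(\infty)$ of $B(\infty)$, first for symmetrizable Kac--Moody algebras~\cite{SS15,SS17,SS18} and then for symmetrizable generalized Kac--Moody algebras~\cite{SS21}. In their model, the $\ast$-involution exchanges riggings and coriggings. However, the set $\RC(\infty)$ is defined recursively, as everything that the crystal operators produce from the empty configuration. To our knowledge, its elements have been identified in only two cases: in type $A_n$, by Hong and Lee~\cite{HL17} and by Tian~\cite{T16}, and in the purely imaginary case~\cite[\S5]{SS21}. The question for other finite types is raised in both~\cite{HL17} and~\cite{T16}. Likewise, Schilling's unrestricted rigged configurations were characterized in type $A$ only~\cite{DS06,S06}.

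The purpose of this paper is to strengthen the main theorem of~\cite{SS21} in two ways. First, we replace the recursive definition of $\RC(\infty)$ by an explicit one that is valid for every Borcherds--Cartan matrix (see Theorem~\ref{thm:main}). Second, we show that the isomorphism with $B(\infty)$ and the description of the $\ast$-involution hold without symmetrizability (see Theorem~\ref{thm:iso}). For a symmetrizable matrix, the characterization takes the following form. The riggings must lie in the polytope on which the total cocharge vanishes and every set of rows has nonnegative cocharge. In finite type, nothing more is required (see Corollary~\ref{cor:finite}). In general, $\RC(\infty)$ is not convex, and a further condition selects certain faces of this polytope (see Theorem~\ref{thm:sym}).

We note that the invariance of the total cocharge under the crystal operators is due to Schilling~\cite[\S3.2]{S06}. Optimizing a charge over all subconfigurations is how Kuniba, Sakamoto, and Yamada~\cite{KSY07} define their ultradiscrete tau functions in type $A$. Our treatment of nonsymmetrizable matrices is an infinite version of the diagram folding used in~\cite{OSS03,SS17}. The main new tool is a trimming operation on rigged configurations that commutes with the crystal operators and detects the connected components other than $\RC(\infty)$.

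The paper is arranged as follows.
Section~\ref{sec:background} recalls crystals and rigged configurations.
In Section~\ref{sec:cocharge}, we study the sets of rows that minimize cocharge.
In Section~\ref{sec:main}, we characterize $\RC(\infty)$, and in Section~\ref{sec:sym}, we simplify the result for symmetrizable matrices.
Section~\ref{sec:iso} identifies $\RC(\infty)$ with $B(\infty)$ in general.
Section~\ref{sec:hw} treats highest weight crystals.

\section{Crystals and rigged configurations}
\label{sec:background}

Let $I$ be a countable set. A \defn{Borcherds--Cartan matrix} is an integer matrix $A = (A_{ab})_{a,b \in I}$ such that $A_{aa} \in \{2,0,-2,\dots\}$, $A_{ab} \le 0$ for $a \ne b$, and $A_{ab} = 0$ exactly when $A_{ba} = 0$. An index $a$ is \defn{real} if $A_{aa} = 2$ and \defn{imaginary} otherwise. The simple roots and coroots satisfy $\inner{h_a}{\alpha_b} = A_{ab}$. We do not assume that $A$ is symmetrizable. When it is, we fix $d_a > 0$ such that the form $(\alpha_a,\alpha_b) = d_a A_{ab}$ is symmetric.

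We use the conventions of~\cite{JKKS07} for crystals. The elementary crystal $\NN_{(a)} = \{z_a(-k) : k \ge 0\}$ has $f_a z_a(-k) = z_a(-k-1)$. The value of $\varepsilon_a$ on $z_a(-k)$ is $k$ if $a$ is real and $0$ if $a$ is imaginary, and $\varepsilon_b = -\infty$ for $b \ne a$. On a tensor product, $f_b(v_1 \otimes v_2)$ equals $f_b v_1 \otimes v_2$ if $\varphi_b(v_1) > \varepsilon_b(v_2)$, and $v_1 \otimes f_b v_2$ otherwise.

Fix a sequence $a_1,a_2,\dots$ containing each index infinitely often. Then $B(\infty)$ is the subcrystal of $\cdots \otimes \NN_{(a_2)} \otimes \NN_{(a_1)}$ obtained by applying the $f_a$ to $\one = \cdots \otimes z_{a_2}(0) \otimes z_{a_1}(0)$. It does not depend on the sequence~\cite[\S3.3]{JL09}, and it is the crystal basis of $U_q^-(\mathfrak{g})$ when $A$ is symmetrizable~\cite{JKKS07}. The \defn{$\ast$-involution} is given by (see~\cite{K93,L12})
\begin{equation}
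\label{eq:star}
\bigl(\cdots \otimes z_{a_2}(-k_2) \otimes z_{a_1}(-k_1)\bigr)^* = f_{a_1}^{k_1} f_{a_2}^{k_2} \cdots \one.
\end{equation}

We regard a \defn{rigged configuration} $X = (\nu,J)$ as a finite set $R$ of \defn{rows}. Each row $r$ has a \defn{color} $c(r) \in I$, a \defn{length} $\ell_r \ge 1$, and an integer \defn{rigging} $x_r$. The rows of color $a$ form the partition $\nu^{(a)}$, and rows with the same three data are interchangeable. In subscripts, a row stands for its color; for example, $A_{ra} = A_{c(r)a}$. The \defn{vacancy numbers} are
\[
p_i^{(a)} = -\sum_{t \in R} A_{at} \min(i,\ell_t),
\]
and the \defn{corigging} of $r$ is $p_{\ell_r}^{(c(r))} - x_r$. Replacing every rigging by its corigging is an involution $X \mapsto X^*$.

A row of length $0$ and rigging $0$ is called \defn{empty}. Empty rows may be added or deleted freely, and we always count them when we speak of the smallest rigging of a color. We will also meet \defn{generalized configurations}, in which rows of length $0$ may have any integer rigging.

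To \defn{add a box} to a row $r$ of color $a$ and length $\ell$ means to increase $\ell_r$ by $1$, subtract $A_{aa}/2$ from $x_r$, and subtract $A_{ta}$ from $x_t$ for every other row $t$ with $\ell_t > \ell$. This fixes the coriggings of all other rows.

\begin{dfn}[See~\cite{SS21}]
If $a$ is real, then $f_a$ adds a box to a longest row among the rows of color $a$ with the smallest rigging. If $a$ is imaginary, then $f_a$ adds a box to an empty row of color $a$.\footnote{This is the rule expressed by~\cite[Lemma~4.2]{SS21}. When $A_{aa} = 0$, it has to be made part of the definition.} Let $\RC(\infty)$ be the set obtained by applying the $f_a$ to the empty configuration $X_\emptyset$.
\end{dfn}

\begin{lemma}
\label{lem:inverse}
Let $X'$ be obtained from a generalized configuration $X$ by adding a box to a row $r$ of real color $a$. Then $f_a$ may select $r$ in $X$ if and only if, in $X'$, the row $r$ has negative rigging and is a shortest row among the rows of color $a$ with the smallest rigging.
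\end{lemma}

\begin{proof}
In terms of $X$, both conditions say that $x_r \le 0$, that $x_t \ge x_r$ for all rows $t$ of color $a$, and that $x_t \ge x_r + 1$ if moreover $\ell_t > \ell_r$.
\end{proof}

Thus $f_a$ is injective for real $a$, and it is clearly injective for imaginary $a$. We put $e_a X' = X$ if $X' = f_a X$ for a rigged configuration $X$, and $e_a X' = \zero$ if there is no such $X$. Let $e_a^* = * \circ e_a \circ *$ and $f_a^* = * \circ f_a \circ *$. These two operators fix the riggings of all rows other than the one they select. Set $\wt(X) = -\sum_r \ell_r \alpha_r$. Let $-\varepsilon_a(X)$ be the smallest rigging of color $a$ if $a$ is real, let $\varepsilon_a(X) = 0$ if $a$ is imaginary, and let $\varphi_a(X) = \varepsilon_a(X) + \inner{h_a}{\wt(X)}$. Finally, define
\[
\Psi_a(X) = (e_a^*)^k X \otimes z_a(-k), \qquad \text{where $k$ is maximal with } (e_a^*)^k X \ne \zero.
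\]

\begin{thm}[See {\cite[Thm.~3.3, Thm.~4.9, Cor.~4.10]{SS21}}]
\label{thm:SS}
Suppose $A$ is symmetrizable. Then $\RC(\infty) \cong B(\infty)$, the $\ast$-involution corresponds to $X \mapsto X^*$, and $\Psi_a \colon \RC(\infty) \to \RC(\infty) \otimes \NN_{(a)}$ is a strict crystal embedding.
\end{thm}

This theorem is not used before Section~\ref{sec:iso}.

\section{Cocharge of subconfigurations}
\label{sec:cocharge}

In this section, $X$ is a generalized configuration. For $S \subseteq R$ and $k \ge 1$, let
\[
\gamma_k(S) = \sum_{s \in S,\ \ell_s \ge k} \alpha_s,
\qquad\qquad
\phi_S^a(k) = \inner{h_a}{\gamma_k(S)}.
\]
We write $\phi$ for $\phi_S^a$ when $S$ and $a$ are clear. Since $A_{ab} \le 0$ for $a \ne b$, we have the following two facts, which we refer to as \defn{monotonicity}.
\begin{itemize}
\item If $S$ has no row of color $a$ and length $k$, then $\phi(k) \le \phi(k+1)$. Equality then holds only if $S$ has no row $t$ of length $k$ with $A_{at} \ne 0$.
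\item If $\phi(k) > 0$, then $S$ has a row of color $a$ and length at least $k$.
\end{itemize}

Suppose for the moment that $A$ is symmetrizable. The \defn{cocharge} of $S$ is
\[
\cc(S) = \sum_{r \in S} d_r x_r + \frac12 \sum_{r,s \in S} (\alpha_r,\alpha_s) \min(\ell_r,\ell_s)
= \sum_{r \in S} d_r x_r + \frac12 \sum_{k \ge 1} \bigl(\gamma_k(S),\gamma_k(S)\bigr).
\]
We need two computations. First, adding a box to a row $r$ of color $a$ and length $\ell$ changes $\cc(S)$ by
\begin{equation}
\label{eq:box}
0 \quad \text{if } r \in S, \qquad\qquad -d_a \phi(\ell+1) \quad \text{if } r \notin S.
\end{equation}
Indeed, the riggings of the rows other than $r$ contribute $-d_a\phi(\ell+1)$. If $r \in S$, then $x_r$ contributes $-d_aA_{aa}/2$, and column $\ell+1$ contributes $d_a\phi(\ell+1) + d_aA_{aa}/2$.

Second, let $s \in S$ and $r \notin S$ have the same real color $a$, where $s$ may be empty. Write $S - s + r$ for the set obtained by exchanging $s$ for $r$. Comparing columns gives $\cc(S-s+r) - \cc(S) = d_a\,\delta(s,r)$, where
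\begin{equation}
\label{eq:swap}
\delta(s,r) =
\begin{cases}
x_r - x_s + \sum_{k=\ell_s+1}^{\ell_r} \bigl(\phi(k)+1\bigr) & \text{if } \ell_s \le \ell_r, \\[3pt]
x_r - x_s - \sum_{k=\ell_r+1}^{\ell_s} \bigl(\phi(k)-1\bigr) & \text{if } \ell_s \ge \ell_r.
\end{cases}
\end{equation}
The right-hand side of~\eqref{eq:swap} makes sense for every $A$. To make sense of the cocharge itself, we pass to a cover.

\begin{dfn}
An \defn{unfolding} of $A$ is a symmetrizable Borcherds--Cartan matrix $\hA$, indexed by a set $\hI$ of \defn{vertices}, with a surjection $\pi \colon \hI \to I$ such that
\[
\hA_{vv} = A_{\pi(v)\pi(v)}, \qquad\qquad \sum_{w \in \pi^{-1}(b)} \hA_{vw} = A_{\pi(v)b} \qquad (v \in \hI,\ b \in I).
\]
Distinct vertices $v$ and $w$ are \defn{neighbors} if $\hA_{vw} \ne 0$.
\end{dfn}

Each vertex has finitely many neighbors over each $b \in I$, and two vertices over the same index are never neighbors. A symmetrizable matrix is its own unfolding, and a reader interested only in this case may take $\hA = A$ throughout. In general, we can take a forest in which every vertex over $a$ has exactly $-A_{ab}$ neighbors over each $b \ne a$, with $\hA_{vw} = -1$ for neighbors. Such a forest can be grown outward from one root over each index, because $A_{ab} \ne 0$ implies $A_{ba} \ne 0$.

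Fix an unfolding. The \defn{lift} $\hX$ of $X$ has a copy $(v,r)$ of the row $r$ at every vertex $v$ over $c(r)$. Let $\hS \subseteq \hR$ be the set of all copies of the rows in $S$. These sets may be infinite. However, each row of $\hR$ pairs nontrivially with only finitely many others. Hence $\cc(V) - \cc(U)$ is well defined whenever $U,V \subseteq \hR$ have finite symmetric difference: the terms that do not cancel are finite in number.

\begin{dfn}
A subset $S \subseteq R$ is \defn{minimal} in $X$ if $\cc(V) - \cc(\hS) \ge 0$ for every $V \subseteq \hR$ that differs from $\hS$ in finitely many rows.
\end{dfn}

When $\hA = A$, this just says that $S$ has the smallest cocharge among all subsets of $R$. In general, we have $\phi^v_{\hS} = \phi^a_S$ for $v$ over $a$. An exchange at the single vertex $v$ therefore shows that $\delta(s,r) \ge 0$ whenever $S$ is minimal.

\begin{lemma}
\label{lem:zeroswap}
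If $\delta(s,r) = 0$, then $S$ is minimal if and only if $S_1 = S - s + r$ is minimal.
\end{lemma}

\begin{proof}
The hypothesis is symmetric in $S$ and $S_1$, so suppose $S$ is minimal. Let $V$ differ from $\hS_1$ in finitely many rows. Let $F$ consist of the vertices where they differ, together with all their neighbors that carry rows. Let $U$ and $W$ agree on $F$ with $\hS_1$ and $V$ respectively, and let both agree with $\hS$ outside $F$. Exchanges at distinct vertices over the same index do not interact, so $\cc(U) - \cc(\hS) = 0$. Therefore $\cc(V) - \cc(\hS_1) = \cc(W) - \cc(U) \ge 0$.
\end{proof}

\begin{prop}
\label{prop:exchange}
Let $X' = f_a X$, where the box is added to a row $r$ of length $\ell$. Suppose that $r \in S$ or $\phi^a_S(\ell+1) = 0$. Then $S$ is minimal in $X$ if and only if it is minimal in $X'$.
\end{prop}

\begin{proof}
Let $V$ differ from $\hS$ in finitely many rows, and let $E(V)$ and $E'(V)$ denote $\cc(V) - \cc(\hS)$ computed in $X$ and $X'$ respectively. For $v$ over $a$, put $\theta_v = 0$ if $(v,r) \in V$ and $\theta_v = d_v \phi_V^v(\ell+1)$ otherwise. By hypothesis, only finitely many $\theta_v$ are nonzero. The lift of $X'$ is obtained from $\hX$ by adding a box to every copy of $r$, so~\eqref{eq:box} gives
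\[
E'(V) = E(V) - \sum_v \theta_v.
\]
At each $v$ with $\theta_v \ne 0$, we now modify $V$ so that it contains $(v,r)$. If $a$ is imaginary, then $\theta_v < 0$ and $r$ is empty in $X$, so we add $(v,r)$ without changing $E$. Suppose $a$ is real, and write $\phi = \phi_V^v$.
\begin{itemize}
\item If $\theta_v < 0$, let $s$ be a longest row of $V$ at $v$ of length at most $\ell$, or an empty row if there is none. By monotonicity, $\phi \le -1$ on $[\ell_s+1,\ell]$. Since $x_r \le x_s$, we get $\delta(s,r) \le 0$.
\item If $\theta_v > 0$, let $s$ be a shortest row of $V$ at $v$ of length greater than $\ell$. By monotonicity, $s$ exists and $\phi \ge 1$ on $[\ell+1,\ell_s]$. Since $x_r \le x_s - 1$, we get $\delta(s,r) \le -\phi(\ell+1)$.
\end{itemize}
In both cases, exchange $s$ for $r$ at $v$. The modifications at different vertices do not interact, so they produce a set $V^\circ$ with
\[
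E'(V^\circ) = E(V^\circ) \le E(V) - \sum_v \max(\theta_v,0) \le \min\bigl(E(V),E'(V)\bigr).
\]
Hence $E$ takes a negative value if and only if $E'$ does.
\end{proof}

\section{Characterization of $\RC(\infty)$}
\label{sec:main}

In this section, $X$ is a rigged configuration. We do not assume that its imaginary rows have length $1$ unless we say so.

\begin{dfn}
For $S \subseteq R$, the \defn{trimming} $X^S$ is the generalized configuration obtained as follows. The rows in $S$ are unchanged. A row $t \notin S$ of color $b$ is given the length $\ell_t - 1$ and the rigging
\[
\widetilde{x}_t = x_t + \phi_S^b(\ell_t) + \frac{A_{bb}}{2} - 1.
\]
A \defn{barrier} of $X$ is a proper subset $S \subsetneq R$ that is minimal in both $X$ and $X^S$.
\end{dfn}

Note that $\widetilde{x}_t = x_t + \phi_S^b(\ell_t)$ when $b$ is real, and that $\phi_S^b$ is the same in $X$ and $X^S$.

\begin{lemma}
\label{lem:top}
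Suppose $X$ is nonempty, its imaginary rows have length $1$, the set $\emptyset$ is minimal in $X$, and $e_a X = \zero$ for all $a \in I$. Then $\emptyset$ is a barrier of $X$.
\end{lemma}

\begin{proof}
Testing minimality on a single row gives $x_r \ge -\ell_r A_{rr}/2$. In particular, a real row of length $1$ with negative rigging has rigging $-1$, and undoing the addition of its box leaves an empty row. By Lemma~\ref{lem:inverse}, the hypothesis $e_aX = \zero$ thus implies that all real riggings are nonnegative. It also implies $x_r > -A_{rr}/2$ for imaginary rows $r$. So the imaginary rows have length $0$ and nonnegative rigging in $X^\emptyset$.

It remains to consider a finite set $V \subseteq \hR$ of real rows. Its cocharge in $X^\emptyset$ is
\[
g(V) = \cc(V) - \tfrac12\bigl(\gamma_1(V),\gamma_1(V)\bigr).
\]
We show $g(V) \ge 0$ by induction on $|V|$. If $\phi_V^v(1) \le 0$ for all $v$, then $(\gamma_1(V),\gamma_1(V)) \le 0$, and so $g(V) \ge \cc(V) \ge 0$. Otherwise, choose $v$ with $\phi_V^v(1) \ge 1$, and let $r$ be a shortest row of $V$ at $v$. By monotonicity, $\phi_V^v \ge 1$ on $[1,\ell_r]$. Hence
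\[
g(V) - g(V - r) = d_v\Bigl(x_r + \sum_{k=2}^{\ell_r} \bigl(\phi_V^v(k) - 1\bigr)\Bigr) \ge 0. \qedhere
\]
\end{proof}

Our next goal is to move barriers along the crystal operators.

\begin{lemma}
\label{lem:local}
Let $S$ be a barrier of $X$, and let $t \notin S$ have real color $a$ and length $k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{item:neg} Suppose $\phi(k) < 0$. Let $s$ be a longest row of color $a$ in $S$ of length less than $k$, or an empty row if there is none. Then $x_s \le \widetilde{x}_t < x_t$. If $x_s = \widetilde{x}_t$, then $\phi = -1$ on $[\ell_s+1,k-1]$.
\item\label{item:pos} Suppose $\phi(k) > 0$. Let $s$ be a shortest row of color $a$ in $S$ of length at least $k$. Then $x_s \le x_t < \widetilde{x}_t$. If $x_s = x_t$, then $\phi = 1$ on $[k+1,\ell_s]$.
\end{enumerate}
In particular, $X$ and $X^S$ have the same smallest rigging of color $a$.
\end{lemma}

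\begin{proof}
In case~\ref{item:neg}, monotonicity gives $\phi \le -1$ on $[\ell_s+1,k]$, and we use $\delta(s,t) \ge 0$ in $X^S$. In case~\ref{item:pos}, it gives $\phi \ge 1$ on $[k,\ell_s]$, and we use $\delta(s,t) \ge 0$ in $X$. Thus, whenever trimming changes a rigging of color $a$, both its old and its new value are bounded below by a rigging of color $a$ that does not change. This proves the last claim.
\end{proof}

Now let $X' = f_a X$, and let $r$ be the row that receives the box, with length $\ell$ and rigging $x$ in $X$. If $\ell = 0$, we count $r$ as an empty row of $X$ and place it in $S$. In this way, $X$ and $X'$ have the same set of rows. We consider three types of pairs $(S,S')$ of subsets, each with a distinguished row $\tr$. Here the lengths, the riggings, and $\phi = \phi_S^a$ refer to $X$, and types (II) and (III) occur only for real $a$.
\begin{enumerate}[label=(\Roman*)]
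\item We have $r \in S = S'$. Put $\tr = r$.
\item We have $r \notin S = S'$ and $\phi(\ell) = 0$, and no row $t \in S$ of length $\ell$ has $A_{at} \ne 0$. Put $\tr = r$.
\item We have $r \in S$ and $S' = S - r + u$, where $u \notin S$ has color $a$, length $m \ge \ell+2$, and rigging $x+1$. Moreover, $\phi(m) = -1$, and no row $t \in S$ with $\ell < \ell_t < m$ has $A_{at} \ne 0$. Put $\tr = u$.
\end{enumerate}
Note that $\phi(\ell+1) = 0$ in type (II), and $\phi = -1$ on $[\ell+1,m]$ in type (III).

\begin{lemma}
\label{lem:square}
In each of the three types, $(X')^{S'}$ is obtained from $X^S$ by adding a box to $\tr$. If $f_a$ may select $\tr$ in $X^S$, then $S$ is a barrier of $X$ if and only if $S'$ is a barrier of $X'$.
\end{lemma}

\begin{proof}
Write $[P]$ for $1$ if $P$ holds and $0$ otherwise. For a row $t \ne r,\tr$, a direct computation shows that its rigging in $(X')^{S'}$ minus its rigging in $X^S$ is $-A_{ta}$ times the following number:
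\[
\begin{array}{c|c|c}
 & t \in S & t \notin S \\ \hline
\text{(I)} & [\ell_t > \ell] & [\ell_t > \ell] - [\ell_t = \ell+1] \\
\text{(II)} & [\ell_t > \ell] & [\ell_t > \ell] \\
\text{(III)} & [\ell_t > \ell] & [\ell_t > \ell] - [\ell < \ell_t \le m]
\end{array}
\]
In $X^S$, the row $\tr$ has length $\ell$, $\ell-1$, or $m-1$, according to the type. By the conditions on $S$, if $A_{ta} \ne 0$, then the entry of the table is $1$ exactly when $t$ is longer than $\tr$ in $X^S$. The row $\tr$ itself gains one box, and its rigging goes from $x$ to $x - A_{aa}/2$. In type (III), the row $r$ has length $\ell$ in both trimmings, and its rigging in $(X')^{S'}$ is $x - 1 + (\phi(\ell+1)+2) = x$. This proves the first claim.

The complements of $S$ and $S'$ have the same size, so it remains to compare minimality. In types (I) and (II), apply Proposition~\ref{prop:exchange} to both $X$ and $X^S$. In type (III), Equation~\eqref{eq:swap} gives $\delta(r,u) = 0$ for the set $S$, both in $X'$ and in $X^S$. By Proposition~\ref{prop:exchange} and Lemma~\ref{lem:zeroswap}, we have
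\begin{gather*}
S \text{ minimal in } X \iff S \text{ minimal in } X' \iff S' \text{ minimal in } X', \\
S \text{ minimal in } X^S \iff S' \text{ minimal in } X^S \iff S' \text{ minimal in } (X')^{S'}. \qedhere
\end{gather*}
\end{proof}

\begin{prop}
\label{prop:barrier}
Let $X' = f_a X$. Then $X$ has a barrier if and only if $X'$ has a barrier.
\end{prop}

\begin{proof}
Given a barrier on one side, we complete it to a pair to which Lemma~\ref{lem:square} applies.

Suppose $a$ is imaginary. Then $r$ is empty in $X$, so a barrier of $X$ gives a pair of type (I). A barrier $S'$ of $X'$ also contains $r$. Otherwise $r$ would have length $0$ and rigging $\phi_{S'}^a(1) - 1 < 0$ in $(X')^{S'}$, and adding it to $S'$ would lower the cocharge. So we are again in type (I).

From now on, $a$ is real, and all rows that we mention have color $a$.

\smallskip
\emph{From $X$ to $X'$.} Let $S$ be a barrier of $X$. By Lemma~\ref{lem:local}, the smallest rigging in $X^S$ is $x$. We will use the following observation.
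\begin{itemize}
\item[$(\dagger)$] Let $u \notin S$ have length $m > \ell$ in $X$ and rigging $x$ in $X^S$. Then $x_u > x$, so $\phi(m) < 0$. The row $s$ of Lemma~\ref{lem:local}\ref{item:neg} has rigging $x$. Hence $\ell_s \le \ell$, and $\phi = -1$ on $[\ell_s+1,m-1]$.
\end{itemize}

First, suppose $r$ can be chosen in $S$. If $r$ is a longest row with rigging $x$ in $X^S$, then we are in type (I). Otherwise, a longest such row $u$ lies outside $S$ and has length $m \ge \ell+2$ in $X$. In $(\dagger)$, we have $\ell_s = \ell$ because $r \in S$. Monotonicity gives $-1 = \phi(m-1) \le \phi(m) < 0$. So $\phi = -1$ on $[\ell+1,m]$ and $x_u = x+1$, and by monotonicity we are in type (III).

Next, suppose $r$ cannot be chosen in $S$. Then $\ell \ge 1$, and every row in $S$ of length at least $\ell$ has rigging greater than $x$. If there is such a row, let $s$ be a shortest one. The inequality $\delta(s,r) \ge 0$ and monotonicity force $\ell_s > \ell$ and $\phi(\ell+1) \le 0$. If there is none, then $\phi(\ell+1) \le 0$ as well. On the other hand, $\widetilde{x}_r \ge x$ gives $\phi(\ell) \ge 0$. By monotonicity, $\phi(\ell) = \phi(\ell+1) = 0$, and we are in type (II). A row longer than $r$ with rigging $x$ in $X^S$ would be a row $u$ as in $(\dagger)$, with $\ell_s < \ell$. This would give $\phi(\ell) = -1$, which is false. So $f_a$ may select $r$ in $X^S$.

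\smallskip
\emph{From $X'$ to $X$.} Let $S'$ be a barrier of $X'$. Put $Y = (X')^{S'}$, and let $\phi' = \phi^a_{S'}$ be computed in $X'$. By Lemmas~\ref{lem:inverse} and~\ref{lem:local}, the smallest rigging in both $X'$ and $Y$ is $x - 1 < 0$. The shortest rows with this rigging have length $\ell+1$ in $X'$; let $n$ be their length in $Y$. In each case below, $\tr$ has length $n$ and rigging $x-1$ in $Y$, so Lemma~\ref{lem:inverse} shows that $f_a$ may select $\tr$ in $X^S$. We will use the following observation.
\begin{itemize}
\item[$(\ddagger)$] Suppose $r \notin S'$ and $\ell < n$. Then the rigging of $r$ in $Y$ exceeds $x-1$, so $\phi'(\ell+1) > 0$. The row $s$ of Lemma~\ref{lem:local}\ref{item:pos} has rigging $x-1$ in $X'$. Hence $\phi' = 1$ on $[\ell+2,\ell_s]$.
\end{itemize}

First, suppose some $u \in S'$ has length $n$ and rigging $x-1$. Then $n \ge \ell+1$. If $n = \ell+1$, we take $r = u$ and are in type (I). If $n \ge \ell+2$, then $r \notin S'$, and in $(\ddagger)$ we have $\ell_s = n$. Monotonicity gives $0 < \phi'(\ell+1) \le \phi'(\ell+2) = 1$. So $\phi' = 1$ on $[\ell+1,n]$, and by monotonicity $S = S' - u + r$ gives a pair of type (III) with $m = n$.

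Next, suppose every row in $S'$ of length at most $n$ has rigging greater than $x-1$. Let $u \notin S'$ have length $n$ and rigging $x-1$ in $Y$. Let $t$ be a longest row in $S'$ of length at most $n$, or an empty row if there is none. The inequality $\delta(t,u) \ge 0$ in $Y$ and monotonicity force $\ell_t < n$ and $\phi'(n) \ge 0$. The rigging of $u$ in $X'$ is $x - 1 - \phi'(n+1)$, so $\phi'(n+1) \le 0$. By monotonicity, $\phi'(n) = \phi'(n+1) = 0$. Thus $u$ has length $n+1$ and rigging $x-1$ in $X'$, which gives $\ell \le n$. If $\ell < n$, then $r \notin S'$, and in $(\ddagger)$ we have $\ell_s > n$. This would give $\phi'(n) > 0$, which is false. So $\ell = n$. We take $r = u$ and are in type (II).
\end{proof}

We can now state the main theorem.

\begin{thm}
\label{thm:main}
Let $A$ be any Borcherds--Cartan matrix, and fix any unfolding of $A$. A rigged configuration $X$ belongs to $\RC(\infty)$ if and only if
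\begin{enumerate}[label=\textup{(\arabic*)}]
\item every row of imaginary color has length $1$,
\item the set $\emptyset$ is minimal in $X$, and
\item $X$ has no barrier.
\end{enumerate}
Moreover, $e_a \RC(\infty) \subseteq \RC(\infty) \sqcup \{\zero\}$ for all $a \in I$.
\end{thm}

\begin{proof}
Each condition holds for $X$ if and only if it holds for $f_a X$. This is clear for (1). For (2) it is Proposition~\ref{prop:exchange} with $S = \emptyset$, and for (3) it is Proposition~\ref{prop:barrier}. The three conditions hold for $X_\emptyset$, whose set of rows has no proper subset. Hence they hold on $\RC(\infty)$.

Conversely, suppose $X$ satisfies them. Apply the operators $e_a$ for as long as possible. The result still satisfies the three conditions, so it is $X_\emptyset$ by Lemma~\ref{lem:top}. Thus $X \in \RC(\infty)$. The last claim follows because $e_a$ preserves the conditions.
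\end{proof}

\begin{remark}
When $\hA = A$, Theorem~\ref{thm:main} involves finitely many inequalities. The same can be arranged for the forest. Let $X$ have $N$ boxes, and discard the colors that do not occur in $X$. Call $S$ \emph{$\rho$-minimal} if the defining inequality holds for all $V$ that agree with $\hS$ outside some ball of radius $\rho$, and define $\rho$-barriers accordingly. Up to symmetry, there are finitely many such $V$. The proofs of Lemma~\ref{lem:zeroswap} and Proposition~\ref{prop:exchange} each enlarge the ball by at most $1$, and the other arguments do not enlarge it. So Proposition~\ref{prop:barrier} turns a $\rho$-barrier into a $(\rho-2)$-barrier. Running the proof of Theorem~\ref{thm:main} with these losses shows that (2) and (3) may be replaced by the conditions that $\emptyset$ is $5N$-minimal and $X$ has no $2N$-barrier.
\end{remark}

\section{The symmetrizable case}
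\label{sec:sym}

In this section, $A$ is symmetrizable and $\hA = A$. For $S,T \subseteq R$, define
\[
\chi(S,T) = \sum_{r \in T \setminus S} d_r \;+ \sum_{\{r,r'\} \subseteq T \setminus S} (\alpha_r,\alpha_{r'}) \;- \sum_{\substack{r \in T \setminus S,\ s \in S \setminus T \\ \ell_r \le \ell_s}} (\alpha_r,\alpha_s),
\]
where the middle sum is over unordered pairs of distinct rows. Note that $\chi$ does not depend on the riggings.

\begin{lemma}
\label{lem:chi}
The cocharge of $T$ in $X^S$ is $\cc(T) - \chi(S,T)$.
\end{lemma}

\begin{proof}
Let $r \in T \setminus S$. Under trimming, the term $d_rx_r + \frac12(\alpha_r,\alpha_r)\ell_r$ changes by $-d_r + \sum (\alpha_r,\alpha_s)$, summed over all $s \in S$ with $\ell_s \ge \ell_r$. The term for a pair $\{r,r'\} \subseteq T \setminus S$ drops by $(\alpha_r,\alpha_{r'})$. The term for a pair $\{r,s\}$ with $s \in S \cap T$ drops by $(\alpha_r,\alpha_s)$ if $\ell_s \ge \ell_r$, and is unchanged otherwise. Adding these changes gives $-\chi(S,T)$.
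\end{proof}

\begin{thm}
\label{thm:sym}
Suppose $A$ is symmetrizable. A rigged configuration $X$ belongs to $\RC(\infty)$ if and only if
\begin{enumerate}[label=\textup{(\arabic*)}]
\item every row of imaginary color has length $1$,
\item $\cc(S) \ge 0$ for all $S \subseteq R$, and
\item for every $S \subsetneq R$ with $\cc(S) = 0$, there is a $T \subseteq R$ with $\cc(T) = 0$ and $\chi(S,T) > 0$.
\end{enumerate}
In this case, $\cc(R) = 0$.
\end{thm}

\begin{proof}
Conditions (1) and (2) are those of Theorem~\ref{thm:main}. Given (2), Lemma~\ref{lem:chi} shows that a barrier is a set $S \subsetneq R$ with $\cc(S) = 0$ and $\cc(T) \ge \chi(S,T)$ for all $T$. So (3) excludes barriers, and the conditions are sufficient. The equality $\cc(R) = 0$ holds on $\RC(\infty)$ by~\eqref{eq:box}.

It remains to show that if $X \in \RC(\infty)$ satisfies (3), then so does $X' = f_aX$. Suppose instead that $S'$ violates (3) for $X'$. Write $\cc'$ for cocharge in $X'$.

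Suppose $a$ is imaginary, and let $r$ be the new row. By~\eqref{eq:box}, we have $\cc'(T + r) = \cc(T) \le \cc'(T)$ for every set $T$ of old rows. If $r \notin S'$, then $\cc'(S'+r) = 0$ and $\chi(S',S'+r) = d_a > 0$, contrary to the choice of $S'$. So $r \in S'$. Since $\chi(S'-r,T) = \chi(S',T+r)$, the set $S' - r$ violates (3) for $X$, a contradiction.

Suppose $a$ is real. Let $nX$ denote $X$ with all lengths and riggings multiplied by $n \ge 1$. This multiplies $\cc$ by $n$ and does not change $\chi$. We claim that $nX' = f_a^n(nX)$. Indeed, let $f_a$ select the row $r$ of length $\ell$ and rigging $x$ in $X$. After $j < n$ boxes are added to $r$ in $nX$, its rigging is $nx - j$. The other rows of color $a$ then have rigging at least $nx$ if their length is at most $n\ell$, and at least $n(x+1) - 2j > nx - j$ otherwise. So $r$ is selected again, and the claim follows.

For large $n$, we have $n\cc'(T) \ge \chi(S',T)$ for all $T$, because $\chi(S',T) \le 0$ whenever $\cc'(T) = 0$. Thus $S'$ is a barrier of $nX'$. By Proposition~\ref{prop:barrier}, $nX$ has a barrier $S$. Then $\cc(S) = 0$ and $n\cc(T) \ge \chi(S,T)$ for all $T$. So $S$ violates (3) for $X$, a contradiction.
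\end{proof}

For fixed $\nu$, condition (2) and the equation $\cc(R) = 0$ cut out a polytope in the space of riggings. Condition (3) depends only on the smallest face of this polytope that contains $J$. In finite type, it is automatic.

\begin{cor}
\label{cor:finite}
Let $A$ be a Cartan matrix of finite type. Then $X \in \RC(\infty)$ if and only if
\[
\sum_{r \in S} d_r x_r \ \ge\ -\frac12 \sum_{r,s \in S} (\alpha_r,\alpha_s) \min(\ell_r,\ell_s)
\]
for every set $S$ of rows, with equality for $S = R$.
\end{cor}

\begin{proof}
Necessity is part of Theorem~\ref{thm:sym}. Conversely, these conditions are preserved by the $e_a$, by Proposition~\ref{prop:exchange} and~\eqref{eq:box}. So we may assume $e_aX = \zero$ for all $a$. Then all riggings are nonnegative, as in the proof of Lemma~\ref{lem:top}. Since the form is positive definite, $\cc(R) = 0$ forces $X = X_\emptyset$.
\end{proof}

\begin{ex}
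In type $A_2$, let $\nu = ((m),(n))$. The conditions are $x_1 \ge -m$, $x_2 \ge -n$, and $x_1 + x_2 = -\max(m,n)$. They have $\min(m,n)+1$ solutions, which is the value of Kostant's partition function at $m\alpha_1 + n\alpha_2$.
\end{ex}

\begin{ex}
In type $A_1^{(1)}$, let $\nu = ((m),(m))$. The polytope consists of the riggings $(j,-j)$ with $|j| \le m$. If $|j| < m$, then only $\emptyset$ and $R$ have cocharge zero, and $\chi(\emptyset,R) = 1 + 1 - 2 = 0$. So (3) fails, and only the endpoints $j = \pm m$ lie in $\RC(\infty)$. In particular, no system of linear inequalities in the riggings can describe $\RC(\infty)$ in general.
\end{ex}

\section{The $\ast$-involution without symmetrizability}
\label{sec:iso}

We return to an arbitrary matrix $A$ with an unfolding $\hA$. By Lemma~\ref{lem:inverse} and Theorem~\ref{thm:main}, $\RC(\infty)$ is a crystal. Let $\widehat{\RC}(\infty)$ denote the corresponding crystal for $\hA$, to which Theorem~\ref{thm:SS} applies.

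\begin{lemma}
\label{lem:lift}
Let $X \in \RC(\infty)$, and let $F \subseteq \hI$ be finite. There is a $Y \in \widehat{\RC}(\infty)$ that agrees with $\hX$ at every vertex of $F$ and has no rows over the colors that do not occur in $X$.
\end{lemma}

\begin{proof}
We use induction on the number of boxes. Write $X = f_aX_0$, and let $F'$ consist of $F$ and the neighbors of $F$ that lie over $a$. Choose $Y_0$ for $X_0$ and $F'$, and apply $f_v$ to $Y_0$ once for each $v \in F'$ over $a$. Each $f_v$ selects the copy of the row that $f_a$ selects in $X_0$. Since $\sum_{v \in \pi^{-1}(a)} \hA_{wv} = A_{\pi(w)a}$, the result agrees with $\hX$ at every $w \in F$.
\end{proof}

\begin{prop}
\label{prop:psi}
For $X \in \RC(\infty)$ and $a,b \in I$, we have $\Psi_a(f_bX) = f_b\Psi_a(X)$ and $\varepsilon_b(\Psi_a(X)) = \varepsilon_b(X)$.
\end{prop}

\begin{proof}
Suppose $b \ne a$. The operator $e_a^*$ depends only on the lengths and coriggings of color $a$, which $f_b$ fixes. The operator $f_b$ depends only on the lengths and riggings of color $b$, which $e_a^*$ fixes. In either order, the coriggings of color $a$ are changed only by $e_a^*$, and the other riggings are changed only by $f_b$. So the two operators commute, and both claims follow.

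Suppose $b = a$. Choose $v$ over $a$, and apply Lemma~\ref{lem:lift} to the set consisting of $v$ and its neighbors whose colors occur in $X$. Then $Y$ has the same rows and vacancy numbers at $v$ as $X$ has in color $a$. This remains true after we apply a word in $f_v$ and $e_v^*$ to $Y$ and the same word in $f_a$ and $e_a^*$ to $X$. In particular, one result is $\zero$ if and only if the other is, and the values of $\varepsilon$ and $\varphi$ at $v$ and $a$ agree.

Let $t$ be a row of another color with $A_{ta} \ne 0$, and let $w$ be a neighbor of $v$ over $c(t)$. Such a word changes the rigging of $t$ in $X$ by $-n_tA_{ta}$, and that of $(w,t)$ in $Y$ by $-n_t\hA_{wv}$, with the same integer $n_t$. The remaining rows of $X$ are not affected. Hence two words that have the same effect on $Y$ have the same effect on $X$. Both claims hold for $Y$ and $v$ by Theorem~\ref{thm:SS}, so they hold for $X$ and $a$.
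\end{proof}

\begin{thm}
\label{thm:iso}
Let $A$ be any Borcherds--Cartan matrix. The set of rigged configurations described in Theorem~\ref{thm:main} is a crystal isomorphic to $B(\infty)$, and the $\ast$-involution acts on it by exchanging riggings and coriggings.
\end{thm}

\begin{proof}
We have $\Psi_a(X_\emptyset) = X_\emptyset \otimes z_a(0)$. By Proposition~\ref{prop:psi}, $\Psi_a$ therefore maps $\RC(\infty)$ into $\RC(\infty) \otimes \NN_{(a)}$. It is injective, it commutes with every $f_b$, and it preserves $\wt$, $\varepsilon_b$, and $\varphi_b$. Applying $\Psi_{a_1},\dots,\Psi_{a_N}$ successively to the first tensor factor gives a map with the same properties.

We claim that for each $X \in \RC(\infty)$ and all large $N$, the image of $X$ has the form
\[
X_\emptyset \otimes z_{a_N}(-k_N) \otimes \cdots \otimes z_{a_1}(-k_1).
\]
Suppose this holds for $X$, and increase $N$ until $a_N = b$ and $k_N = 0$. Then $\varphi_b(X_\emptyset) = 0$ does not exceed $\varepsilon_b$ of the remaining factors, so $f_b$ does not act on the first factor. Hence the claim holds for $f_bX$, and it follows by induction.

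We obtain an injection $\RC(\infty) \to \cdots \otimes \NN_{(a_2)} \otimes \NN_{(a_1)}$ that sends $X_\emptyset$ to $\one$, commutes with the $f_b$, and preserves $\wt$, $\varepsilon_b$, and $\varphi_b$. Its image is $B(\infty)$, so it is an isomorphism onto $B(\infty)$. By the definition of $\Psi_a$, we have $X = (f_{a_1}^*)^{k_1}(f_{a_2}^*)^{k_2} \cdots X_\emptyset$. Therefore $X^* = f_{a_1}^{k_1}f_{a_2}^{k_2} \cdots X_\emptyset$. This lies in $\RC(\infty)$ and agrees with~\eqref{eq:star}.
\end{proof}

\section{Highest weight crystals}
\label{sec:hw}

Suppose $A$ is symmetrizable and $\lambda$ is a dominant integral weight. By~\cite[Thm.~6.1, Cor.~6.2]{SS21}, after shifting weights by $\lambda$, the crystal $B(\lambda)$ consists of the $X \in \RC(\infty)$ such that $\varepsilon_a(X^*) \le \inner{h_a}{\lambda}$ for all real $a$, and $e_a^*X = \zero$ for all imaginary $a$ with $\inner{h_a}{\lambda} = 0$. Combining this with Theorem~\ref{thm:sym} gives the following.

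\begin{cor}
The crystal $B(\lambda)$ is realized on the set of rigged configurations that satisfy the conditions of Theorem~\ref{thm:sym} and the following two conditions.
\begin{itemize}
\item If $a$ is real, then every corigging of color $a$ is at least $-\inner{h_a}{\lambda}$.
\item If $a$ is imaginary and $\inner{h_a}{\lambda} = 0$, then no nonempty row of color $a$ has corigging $-A_{aa}/2$.
\end{itemize}
\end{cor}

Finally, let $A$ be of type $A$, $D$, or $E$, and let $L = (L_j^{(a)})$ be a finitely supported array of nonnegative integers. Put
\[
P_i^{(a)} = p_i^{(a)} + \sum_{j \ge 1} \min(i,j) L_j^{(a)},
\]
and call $X$ \defn{valid} if $x_r \le P_{\ell_r}^{(c(r))}$ for every row $r$. Schilling's set $\RC(L)$ of \defn{unrestricted rigged configurations}~\cite[Def.~3.3]{S06} is generated from the valid configurations with nonnegative riggings by the $e_a$ and $f_a$, where results that are not valid are discarded. In type $A$, this set was described in~\cite{DS06,S06} using lower bounds indexed by tableaux. The following description is uniform and includes types $D$ and $E$.

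\begin{cor}
In types $ADE$, we have $X \in \RC(L)$ if and only if $X$ is valid and $\cc(S) \ge 0$ for every set $S$ of rows.
\end{cor}

\begin{proof}
The inequalities hold when all riggings are nonnegative, because the form is positive definite. By Proposition~\ref{prop:exchange}, they hold on all of $\RC(L)$.

Conversely, suppose $X$ is valid and satisfies the inequalities. We use induction on the number of boxes. If no rigging is negative, then $X \in \RC(L)$ by definition. Otherwise, as in the proof of Lemma~\ref{lem:top}, we have $X = f_aX_0$ for some $a$, and $X_0$ satisfies the inequalities. It suffices to show that $X_0$ is valid.

Let the box be added to a row $r$ of length $\ell$ and rigging $x$ in $X_0$. The coriggings of the other rows and the number $P_\ell^{(a)}$ are the same in $X_0$ and $X$, so we only need $P_\ell^{(a)} \ge x$ in $X$. Let $s$ be a longest row of color $a$ in $X$ of length at most $\ell$, or an empty row if there is none. Then $P_{\ell_s}^{(a)} \ge x_s \ge x$ and $P_{\ell+1}^{(a)} \ge x-1$. By monotonicity, $i \mapsto P_i^{(a)}$ is concave on $[\ell_s,\ell+1]$. Hence $P_\ell^{(a)} > x-1$, as required.
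\end{proof}

\begin{thebibliography}{99}

\bibitem{B88} R.~Borcherds, \emph{Generalized Kac--Moody algebras}, J. Algebra \textbf{115} (1988), 501--512.

\bibitem{DS06} L.~Deka and A.~Schilling, \emph{New fermionic formula for unrestricted Kostka polynomials}, J. Combin. Theory Ser. A \textbf{113} (2006), 1435--1461.

\bibitem{HL17} J.~Hong and H.~Lee, \emph{Rigged configuration descriptions of the crystals $B(\infty)$ and $B(\lambda)$ for special linear Lie algebras}, J. Math. Phys. \textbf{58} (2017), 101701.

\bibitem{JKK05} K.~Jeong, S.-J.~Kang, and M.~Kashiwara, \emph{Crystal bases for quantum generalized Kac--Moody algebras}, Proc. London Math. Soc. \textbf{90} (2005), 395--438.

\bibitem{JKKS07} K.~Jeong, S.-J.~Kang, M.~Kashiwara, and D.-U.~Shin, \emph{Abstract crystals for quantum generalized Kac--Moody algebras}, Int. Math. Res. Not. (2007).

\bibitem{JL09} A.~Joseph and P.~Lamprou, \emph{A Littelmann path model for crystals of generalized Kac--Moody algebras}, Adv. Math. \textbf{221} (2009), 2019--2058. Numbering follows arXiv:0804.1485.

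\bibitem{K93} M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

\bibitem{KSY07} A.~Kuniba, R.~Sakamoto, and Y.~Yamada, \emph{Tau functions in combinatorial Bethe ansatz}, Nuclear Phys. B \textbf{786} (2007), 207--266.

\bibitem{L12} P.~Lamprou, \emph{The Kashiwara involution in the general Kac--Moody--Borcherds case}, 2012.

\bibitem{OSS03} M.~Okado, A.~Schilling, and M.~Shimozono, \emph{Virtual crystals and fermionic formulas of type $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$, and $C_n^{(1)}$}, Represent. Theory \textbf{7} (2003), 101--163.

\bibitem{SS15} B.~Salisbury and T.~Scrimshaw, \emph{A rigged configuration model for $B(\infty)$}, J. Combin. Theory Ser. A \textbf{133} (2015), 29--57.

\bibitem{SS17} B.~Salisbury and T.~Scrimshaw, \emph{Rigged configurations for all symmetrizable types}, Electron. J. Combin. \textbf{24} (2017), Paper 1.30.

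\bibitem{SS18} B.~Salisbury and T.~Scrimshaw, \emph{Rigged configurations and the $\ast$-involution}, Lett. Math. Phys. \textbf{108} (2018), 1985--2007.

\bibitem{SS21} B.~Salisbury and T.~Scrimshaw, \emph{Rigged configurations and the $\ast$-involution for generalized Kac--Moody algebras}, J. Algebra \textbf{573} (2021), 148--168. Numbering follows arXiv:1812.07746.

\bibitem{S06} A.~Schilling, \emph{Crystal structure on rigged configurations}, Int. Math. Res. Not. (2006), Art. ID 97376.

\bibitem{T16} R.~Tian, \emph{Characterization of $\mathcal{B}(\infty)$ using marginally large tableaux and rigged configurations in the $A_n$ case via integer sequences}, arXiv:1611.07869.

\end{thebibliography}
\end{document}
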